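\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\ii{\mathrm{i}}
\newcommand\cN{\mathcal N}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\fr[1]{\langle #1\rangle}

\begin{document}

\title[The Mahonian statistic as a sum of uniform variables]
{The Mahonian Statistic on Words is a Weighted Sum of Pairwise Independent
Uniform Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shuffle a word that has $a_r$ copies of the letter $r$, $1\le r\le m$, and
count its inversions. The count is known to be asymptotically normal as soon as
the number of letters differing from the most frequent one tends to infinity.
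We give a short proof of this theorem directly from the definition. Writing
each inversion as a difference plus a fractional part turns the count into a
weighted sum of pairwise independent uniform random variables, and the terms
that carry almost all of the variance are fully independent. No generating
function is needed. The same identity gives the exact variance, and also the
non-normal limit that appears when the hypothesis fails.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The easiest way to see that a random variable is nearly normal is to display it
as a sum of many small independent terms. The number of heads in $n$ coin
tosses comes in this form. The number of \emph{inversions} of a random
permutation $\pi_1\cdots\pi_n$, that is, of pairs $i<j$ with $\pi_i>\pi_j$, can
be put in this form, because the contributions of the different values of $j$
are independent. This is the classical reason why the \emph{Mahonian}
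distribution is asymptotically normal; see \cite[Section X.6]{Feller}.

Does anything similar work when letters are repeated? Let $m\ge2$ and
$a_1,\dots,a_m\ge1$. Choose a word uniformly among those in which each letter
$r\in\{1,\dots,m\}$ occurs $a_r$ times. Let $M=M_{a_1,\dots,a_m}$ be its number
of inversions, and write
\[
\mu:=\E M,\qquad \sigma^2:=\Var M,\qquad N:=a_1+\dots+a_m,\qquad
N_*:=N-\max_r a_r .
\]
The contributions of the different positions are now dependent in general. The
customary substitute for independence is MacMahon's formula
\cite[Theorem 3.6]{Andrews},
\begin{equation}\label{macmahon}
\E q^M=\frac{a_1!\cdots a_m!}{N!}\cdot
\frac{\prod_{k=1}^N(1-q^k)}{\prod_{r=1}^m\prod_{k=1}^{a_r}(1-q^k)},
\end{equation}
in which one has to control the cancellation between numerator and denominator.
Canfield, Janson and Zeilberger \cite[Theorem 1.2]{CJZ} used it to prove the
following.

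\begin{theorem}\label{T1}
Let $m$ and $a_1,\dots,a_m$ depend in any way on an index $\nu$. If
$N_*\to\infty$ as $\nu\to\infty$, then
\[
X:=\frac{M-\mu}{\sigma}\dto\cN(0,1).
\]
\end{theorem}

The alphabet may stay bounded or grow, and a single letter may fill all but a
vanishing fraction of the word.

\begin{remark}
The hypothesis $N_*\to\infty$ cannot be weakened; see Section~\ref{S:final}.
\end{remark}

The theorem has a long history, part of which is recorded in \cite{CJZerr}. For
two letters it is due to Mann and Whitney \cite{MW}, and for more letters $M$
is equivalent to the statistic of Terpstra \cite{Terpstra} and Jonckheere
\cite{Jonckheere}. Diaconis \cite[pp.~128--129]{Diaconis} gave a proof in full
generality. His proof starts from \eqref{macmahon}, as do the later approaches
through cumulants and zeros on the unit circle \cite{HZ,BKS,BS} and through
mod-$\phi$ convergence \cite{TT}. Conger and Viswanath \cite{CV} used Stein's
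method instead, and obtained error bounds when $N_*/N$ is bounded away from
zero.

Our purpose is to give a simpler proof. Let $\fr{x}:=x-\lfloor x\rfloor$ be the
fractional part of $x$. For $u,v\in[0,1)$, the integer $\lfloor v-u\rfloor$ is
$-1$ if $v<u$ and $0$ otherwise, so
\begin{equation}\label{key}
\mathbf 1[v<u]=u-v+\fr{v-u}.
\end{equation}
We sum \eqref{key} over all pairs that could form an inversion. The differences
add up to a sum of independent variables. The fractional parts are pairwise
independent, and so their sum has small variance.

The ingredients have precedents. Stanley \cite{Stanley} used \eqref{key} for
the descents of a permutation. After centring, our decomposition of $M$ is the
one given by the projection method of Hoeffding \cite{Hoeffding} and H\'ajek
\cite{Hajek}. That method is applied to two letters in
\cite[Appendix]{Lehmann}, to words with independent letters in \cite{Janson},
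and to permutations in \cite[Section 2]{DH}; these are the closest earlier
arguments. What we add is the use of \eqref{key} to make every term of the
decomposition a multiple of a uniform variable, with any two terms independent.
There are then no conditional expectations or covariances to compute and no
projection lemma to apply. The variance of $M$ is read off in one line, rather
than needed beforehand. In comparison with \cite[Section 3]{CJZ}, we dispense
with \eqref{macmahon}, its factorization into two-letter cases, the symmetry in
$a_1,\dots,a_m$, and the uniform expansion of the factors.

The whole proof is in Section~\ref{S:proof}. Its only outside input is the
central limit theorem for small independent summands, in the following form.
\begin{quote}
If $Y_\nu$ is a finite sum of independent variables of mean zero, each bounded
in absolute value by $\varepsilon_\nu$, and if $\varepsilon_\nu\to0$ and
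$\Var Y_\nu\to1$, then $Y_\nu\dto\cN(0,1)$. The same holds for $Y_\nu+R_\nu$
whenever $\E R_\nu^2\to0$.
\end{quote}
See \cite[Theorems 27.2 and 25.4]{Billingsley}; the case we need is also
checked directly in Remark~\ref{R:clt}.

\section{A proof of Theorem \ref{T1} by fractional parts}\label{S:proof}

Fix one word $c_1\cdots c_N$ with the prescribed letters, and put
\[
s_{ij}:=\sgn(c_j-c_i),\qquad w_i:=\sum_{j=1}^N s_{ij}.
\]
Thus $w_i$ is the number of letters larger than $c_i$ minus the number of
letters smaller than $c_i$, and $|w_i|\le N$. These numbers will be the
weights, and we begin with the sum of their squares.

\begin{lemma}\label{L1}
For all $a_1,\dots,a_m$,
\[
3\sum_{i=1}^N w_i^2=N^3-\sum_{r=1}^m a_r^3\ge N^2N_*.
\]
\end{lemma}

\begin{proof}
The left side is $\sum_{i,j,k}(s_{ij}s_{ik}+s_{jk}s_{ji}+s_{ki}s_{kj})$. Up to
the order of its terms, the summand is $1-1+1$ if $c_i,c_j,c_k$ are distinct,
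$1+0+0$ if exactly two of them are equal, and $0$ if all three are equal. This
gives the identity, and $\sum_r a_r^3\le N^2\max_r a_r$ gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Place the letters $c_1,\dots,c_N$ at independent uniform points $U_1,\dots,U_N$
of $[0,1)$. Read from left to right, they form a uniformly random word. Its
inversions correspond to the pairs in $P:=\{(i,j):c_i<c_j\}$ with $U_j<U_i$.
Summing \eqref{key} over $P$ therefore gives
\begin{equation}\label{main}
M=\sum_{i=1}^N w_iU_i+\sum_{(i,j)\in P}V_{ij},
\qquad V_{ij}:=\fr{U_j-U_i}.
\end{equation}

The $N+|P|$ variables $U_i$ and $V_{ij}$ in \eqref{main} are uniform on $[0,1)$
and pairwise independent. Indeed, $V_{ij}$ is uniform conditionally on all the
points except $U_i$, and also conditionally on all the points except $U_j$; and
none of the other variables involves both $U_i$ and $U_j$. Hence variances add,
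and by Lemma~\ref{L1},
\begin{equation}\label{var}
\sigma^2=\frac1{12}\Bigl(\sum_{i=1}^N w_i^2+|P|\Bigr)\ge\frac{N^2N_*}{36}.
\end{equation}
In particular, $N/\sigma\to0$. Centring and scaling \eqref{main}, we have
$X=Y+R$, where
\[
Y:=\sum_{i=1}^N\frac{w_i}{\sigma}\bigl(U_i-\tfrac12\bigr),
\qquad
R:=\frac1\sigma\sum_{(i,j)\in P}\bigl(V_{ij}-\tfrac12\bigr).
\]
Here $\E R^2=|P|/(12\sigma^2)\le(N/\sigma)^2\to0$. The terms of $Y$ are
independent, have mean zero and are bounded by $N/\sigma\to0$, and
$\Var Y=1-\E R^2\to1$ by \eqref{var}. The central limit theorem now gives
$X\dto\cN(0,1)$.
\end{proof}

\begin{remark}\label{R:clt}
The last step needs only the continuity theorem for characteristic functions.
Fix $t$ and let $x_i:=tw_i/(2\sigma)$. Then $\max_i|x_i|\to0$ and
$\sum_i x_i^2=3t^2\Var Y\to3t^2$, so, with $(\sin0)/0:=1$,
\[
\E e^{\ii tY}=\prod_{i=1}^N\frac{\sin x_i}{x_i}
=\exp\Bigl(-\bigl(\tfrac16+o(1)\bigr)\sum_{i=1}^N x_i^2\Bigr)\to e^{-t^2/2}.
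\]
Moreover, $|\E e^{\ii tX}-\E e^{\ii tY}|\le|t|\,\E|R|\to0$.
\end{remark}

\begin{remark}
Since $|P|=\sum_{r<r'}a_ra_{r'}$, the equality in \eqref{var} and
Lemma~\ref{L1} recover the known formula for $\sigma^2$. The inequality in
\eqref{var} is the lower bound in \cite[Lemma 3.1]{CJZ}. The identity in
Lemma~\ref{L1} is the classical formula for the variance of midranks
\cite{Lehmann}, and our proof of it imitates the count of cyclic triples in a
tournament by Kendall and Babington Smith \cite{KBS}.
\end{remark}

\section{Final comments}\label{S:final}

The identity \eqref{main} holds for all $a_1,\dots,a_m$, and it also yields the
converse of Theorem~\ref{T1} found in \cite[Section 5]{CJZ}. If $N_*$ does not
tend to infinity, pass to a subsequence along which $N_*$ is a constant $k\ge1$
and $N$ is either constant or tends to infinity. If $N$ is constant, then $X$
has one of finitely many discrete distributions, and it cannot have a normal
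limit.

Suppose then that $N\to\infty$. The $N-k$ copies of the most frequent letter
have $|w_i|\le k$, while the other $k$ letters have $N-2k\le|w_i|\le N$. Also
$|P|\le kN$. So \eqref{var} gives $\sigma^2\sim kN^2/12$, and all the terms of
\eqref{main} except the $k$ heavy ones have total variance $O(N)=o(\sigma^2)$.
The signs of the heavy weights do not matter, since $U_i-\frac12$ is symmetric.
Therefore
\[
X\dto\sqrt{\frac{12}{k}}\,\sum_{i=1}^k\bigl(U_i-\tfrac12\bigr),
\]
which is a bounded random variable, and hence not normal.

Apart from the bound on the weights, the proof used nothing about $P$ except
that it never contains both $(i,j)$ and $(j,i)$. So let $P$ be the arc set of
any oriented graph, and let $w_i$ be the outdegree minus the indegree of vertex
$i$. Then \eqref{main} counts the arcs that point backwards in a random
ordering of the vertices. This count has variance $(\sum_i w_i^2+|P|)/12$, and
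the same proof shows that it is asymptotically normal whenever
$\max_i w_i^2+|P|=o(\sum_i w_i^2)$.

Finally, the method discards a remainder whose standard deviation is
$\sqrt{|P|/12}$. It therefore does not give the local limit theorem of
\cite[Section 4]{CJZ}, which concerns individual values of $M$.

\end{document}
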